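\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cohom}{\mathrm{Cohom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\mathrm{vol}}

\title{Conservation Laws and the Regularity of Equivariant Allen--Cahn Limits}
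\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the regularity theorem of Caju, Gaspar and Marx-Kuo for limits of equivariant Allen--Cahn solutions with bounded energy and equivariant index. The hard case of that theorem is cohomogeneity $2$. There the original proof adapts the Wang--Wei curvature estimates to an equation with drift, and then follows the blow-up argument of Chodosh--Mantoulidis, which rests on inverse scattering results of Liu--Wei. We replace all of this by one Riccati recursion. It produces approximate conservation laws, and these force the sheets of the limit to meet in opposite pairs. The argument uses no index bound at orbits of codimension $2$. It also applies at exceptional orbits, so the hypothesis excluding them can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

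This paper concerns minimal hypersurfaces of a closed Riemannian manifold $(M^{n+1},g)$ which are invariant under a compact Lie group $G$ of isometries. Hsiang--Lawson \cite{HL} reduced their study to a problem on the orbit space. Liu \cite{Liu} and Wang \cite{Wang} constructed them by equivariant versions of the Almgren--Pitts theory \cite{Pitts}.

A second construction starts from the Allen--Cahn equation
\begin{equation}\label{AC}
\eps^2\Delta_g u=W'(u).
\end{equation}
Hutchinson--Tonegawa \cite{HT} proved that solutions with bounded energy concentrate on a stationary integral varifold as $\eps\to0$. When $n\ge2$, this varifold is smooth outside a set of codimension $7$ if the solutions are stable (Tonegawa--Wickramasekera \cite{TW}, using \cite{Wic}) or have bounded index (Guaraco \cite{Gua}).

On a surface the limit is a geodesic net, and one has to understand its junctions. Chodosh--Mantoulidis \cite{CM} showed that, for the sine-Gordon potential and bounded index, every junction is a crossing of smooth geodesics. Their proof is an induction on the index. It combines the curvature estimates of Wang--Wei \cite{WW} (see also \cite{Man}) with the analysis of entire solutions by Liu--Wei \cite{LW}. The recent work \cite{MSS} follows the same route.

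Caju--Gaspar--Marx-Kuo \cite{CGM} extended these results to $G$-invariant solutions. In cohomogeneity $2$, such solutions satisfy an equation with drift on the orbit space. They therefore carry the Wang--Wei estimates and the monotonicity formula over to that equation before running the argument of \cite{CM}. We show that none of these steps is needed.

\subsection{Statement of Results}

Let $M$ be closed and connected. We write $\cohom(G)$ for the codimension of the principal orbits and $M^{reg}$ for their union. Let $W$ be a double-well potential (see \S\ref{sec.background}). As in \cite[\S6]{CGM}, when $\cohom(G)=2$ we use the sine-Gordon potential:
\begin{equation}\label{SG}
W(t)=\frac{1+\cos(\pi t)}{\pi^2}\qquad\text{for }|t|\le1.
\end{equation}

\begin{theorem}\label{thm.main}
Suppose $\cohom(G)\ge2$. Let $u_k$ be $G$-invariant solutions of \eqref{AC} with $\eps=\eps_k\to0$, such that $\sup_kE_{\eps_k}(u_k)<\infty$ and $\Ind_G(u_k)\le N$. Then a subsequence of the associated varifolds converges to a $G$-invariant stationary integral varifold $V$, and there is a closed $G$-invariant set $\Lambda\subset M$ with the following properties.
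\begin{enumerate}
\item[(i)] In $M\setminus\Lambda$, the varifold $V$ is a smooth minimal hypersurface with integer multiplicities. It is embedded if $\cohom(G)\ge3$ and immersed if $\cohom(G)=2$.
\item[(ii)] $\Lambda=\emptyset$ if $n\le6$, and $\cH^{n-7}(\Lambda)<\infty$ if $n\ge7$.
\item[(iii)] Every orbit in $\Lambda$ has codimension at least $8$. In particular, $\Lambda\subset M\setminus M^{reg}$ if $\cohom(G)\le7$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{CGM}, which assumes in cohomogeneity $2$ that there are no exceptional orbits. The new part of the proof is the following statement, in which the index plays no role.

\begin{theorem}\label{thm.two}
Suppose $\cohom(G)=2$. Let $V$ be the limit varifold of $G$-invariant solutions of \eqref{AC}, \eqref{SG} with $\eps_k\to0$ and bounded energy. Near each point of a principal or exceptional orbit, $V$ is a finite sum of smooth, embedded, pairwise transverse minimal hypersurfaces with positive integer multiplicities.
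\end{theorem}

For $n=1$ and trivial $G$, this gives the conclusion of \cite[Theorem 3.1]{CM} on closed surfaces without an index bound.

\subsection{An explanation of the argument in cohomogeneity two}

At a junction of a geodesic net, view the outgoing directions as unit complex numbers $z_a$ with multiplicities $\theta_a$. Stationarity says that $\sum\theta_az_a=0$, and it comes from the conservation of the stress-energy tensor. For the sine-Gordon equation, this conservation law is the first of an infinite sequence. We show that the others give
\[
\sum_a\theta_az_a^j=0\qquad\text{for every odd }j\geq 1.
\]
These identities force the directions to come in opposite pairs with equal multiplicities. The curvature of $M$ and the varying volume of the orbits change each law only by a term bounded by the energy density. Such a term does not charge the junction.

Several ingredients have earlier sources. The generation of the conservation laws from a Riccati equation is classical \cite{SK,WSK}. So is the principle that higher conserved charges preserve the set of momenta in soliton scattering; see \cite{ZZ}. Badran--Guaraco--Halavati \cite{BGH} recently proved opposite pairing for limits of stable abelian Higgs fields by showing that all odd functions of the direction balance at a vertex. Our last step is of the same kind, but their identities come from stability and an integral curvature estimate. What we add is the passage of the sine-Gordon laws to the varifold limit, at any multiplicity and on a curved background.

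At orbits of codimension at least $3$ we argue essentially as in \cite{Gua} and \cite[\S5]{CGM}, using the general theory of stable hypersurfaces. A dimension count then locates the singular set. No result of \cite{CGM}, \cite{CM}, \cite{LW} or \cite{WW} is used.

\subsection{Paper outline}
\begin{enumerate}
\item In \S\ref{sec.background} we fix notation and state the general results that we quote.
\item In \S\ref{sec.reg} we treat orbits of codimension at least $3$.
\item In \S\ref{sec.two} we state the balancing estimate and deduce Theorems \ref{thm.two} and \ref{thm.main}.
\item In \S\ref{sec.appendix} we prove the balancing estimate.
\end{enumerate}

\section{Background}\label{sec.background}

Let $M_2$ be the union of the orbits of codimension $2$, and let $M_{\ge3}=M\setminus M_2$. If $\cohom(G)\ge3$, then $M_2$ is empty. If $\cohom(G)=2$, then $M_2$ is the open set formed by the principal and exceptional orbits. In both cases $M_{\ge3}$ is compact.

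For an integral varifold $V$, we write $\reg V$ for the set of points near which $\spt\|V\|$ is a smooth embedded hypersurface, and $\sing V=\spt\|V\|\setminus\reg V$. We say that $\reg V$ is \emph{stable} in an open set $\Omega$ if the second variation of area is nonnegative on normal fields with compact support in $\Omega\cap\reg V$.

\subsection{The Allen--Cahn energy}

A double-well potential is a smooth function $W\ge0$ with exactly three critical points: nondegenerate minima at $\pm1$, where $W=0$, and a local maximum between them. By the maximum principle, a solution of \eqref{AC} on $M$ is either $\pm1$ or satisfies $|u|<1$. The energy and its second variation are
\[
E_\eps(u)=\int_M\frac{\eps|\nabla u|^2}{2}+\frac{W(u)}{\eps},
\qquad
D^2E_\eps(u)[f,f]=\int_M\eps|\nabla f|^2+\frac{W''(u)}{\eps}f^2 .
\]
A solution is \emph{stable} in $\Omega$ if this form is nonnegative on $C_c^\infty(\Omega)$. We write $\Ind_G(u)$ for its index on the $G$-invariant functions in $W^{1,2}(M)$.

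Let $\sigma=\int_{-1}^1\sqrt{W/2}$. The varifold $V_k$ associated with $u_k$ is
\[
V_k(\phi)=\frac1{2\sigma}\int_{\{\nabla u_k\ne0\}}\phi\big(y,\nabla u_k(y)^\perp\big)\Big(\frac{\eps_k|\nabla u_k|^2}{2}+\frac{W(u_k)}{\eps_k}\Big)\,d\vol .
\]
The next theorem is due to \cite{HT} for (a) and \cite{TW} for (b). For the Riemannian versions, see \cite[\S3 and Appendix B]{Gua}.

\begin{theorem}\label{thm.HT}
Let $u_k$ solve \eqref{AC} on $M$, with $\eps_k\to0$ and bounded energy.
\begin{enumerate}
\item[(a)] Along a subsequence, $V_k$ converges to a stationary integral varifold $V$, and
\begin{equation}\label{equipartition}
\int_M\Big|\frac{\eps_k|\nabla u_k|^2}{2}-\frac{W(u_k)}{\eps_k}\Big|\longrightarrow0 .
\end{equation}
\item[(b)] If $n\ge2$ and infinitely many terms of this subsequence are stable in an open set $\Omega$, then $\reg V$ is stable in $\Omega$ and $\Omega\cap\sing V$ has Hausdorff dimension at most $n-7$.
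\end{enumerate}
\end{theorem}

From now on the $u_k$ are $G$-invariant and we have passed to the subsequence in (a). Then $V$ is $G$-invariant, and so is $\sing V$.

\subsection{Stationary varifolds}

\begin{theorem}\label{thm.stable}
Let $n\ge2$ and let $V$ be a stationary integral $n$-varifold in an open set $\Omega\subset M$. Suppose that $\reg V$ is stable and $\cH^{n-1}(\sing V)=0$. Then $\sing V$ is empty if $n\le6$, and has locally finite $\cH^{n-7}$ measure in $\Omega$ if $n\ge7$.
\end{theorem}

For $n\le7$ this is Wickramasekera's theorem \cite[Theorem 3.1 and \S18]{Wic}. For $n\ge8$ the measure bound combines that theorem with the work of Naber--Valtorta \cite{NV}; see \cite{Song}, and \cite[Theorem B]{AMM} for the local Riemannian statement.

\begin{theorem}[Allard--Almgren {\cite[\S3]{AA}}]\label{thm.AA}
Near each point of its support, a stationary integral $1$-varifold in a Riemannian manifold is a finite sum, with positive integer multiplicities, of geodesic segments leaving that point in distinct directions.
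\end{theorem}

\section{Regularity}\label{sec.reg}

In this section $W$ is any double-well potential and $\Ind_G(u_k)\le N$. We begin with a standard symmetrization, which plays the role of the eigenfunction argument in \cite[\S5]{CGM}.

\begin{lemma}\label{lem.sym}
If $u_k$ is unstable in a $G$-invariant open set $\Omega$, then $D^2E_{\eps_k}(u_k)$ is negative on some $G$-invariant Lipschitz function with compact support in $\Omega$.
\end{lemma}

\begin{proof}
Take $f\in C_c^\infty(\Omega)$ on which the form is negative. Set $\tilde f(y)=(\int_Gf(hy)^2\,dh)^{1/2}$, where $dh$ is the Haar probability measure. This function is invariant and Lipschitz, with compact support in $\Omega$. By Cauchy--Schwarz, $|\nabla\tilde f|^2(y)\le\int_G|\nabla f|^2(hy)\,dh$ almost everywhere. Since $u_k$ is invariant, $\int W''(u_k)\tilde f^2=\int W''(u_k)f^2$. So the form is negative on $\tilde f$.
\end{proof}

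\begin{proposition}\label{prop.three}
Every orbit $\cO$ of codimension at least $3$ has a neighborhood in which $\sing V$ is empty if $n\le6$, and has locally finite $\cH^{n-7}$ measure if $n\ge7$.
\end{proposition}

\begin{proof}
Note that $n\ge2$ and $\dim\cO\le n-2$. Let $d=\dist(\cdot,\cO)$. Call an annulus $\{\rho<d<r\}$ \emph{good} if infinitely many $u_k$ are stable in it.

There is an $r>0$ such that $\{\rho<d<r\}$ is good for every $\rho\in(0,r)$. Otherwise we could choose, one inside the other, $N+1$ disjoint annuli that are not good. For large $k$, Lemma \ref{lem.sym} would then give $N+1$ invariant functions with disjoint supports and negative second variation. This contradicts $\Ind_G(u_k)\le N$.

Let $\Omega=\{d<r\}$. By Theorem \ref{thm.HT}(b), $\reg V$ is stable in $\Omega\setminus\cO$. The same theorem and $\cH^{n-1}(\cO)=0$ give $\cH^{n-1}(\Omega\cap\sing V)=0$.

It remains to extend stability across $\cO$. Let $X$ be a normal field with compact support in $\Omega\cap\reg V$. We can cover $\cO$ by $Ct^{2-n}$ balls of radius $t$, so $\cH^n(\spt X\cap\{d<t\})\le Ct^2$ for small $t$. Let $\eta_\delta$ equal $0$ for $d\le\delta^2$, equal $1$ for $d\ge\delta$, and be affine in $\log d$ in between. Then $\int_{\spt X}|\nabla\eta_\delta|^2\le C/|\log\delta|$, so $\eta_\delta X\to X$ in $W^{1,2}$ as $\delta\to0$. Hence the second variation is nonnegative on $X$. Now apply Theorem \ref{thm.stable} in $\Omega$.
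\end{proof}

\section{Regularity for Cohomogeneity $2$}\label{sec.two}

Suppose now that $\cohom(G)=2$ and that $W$ satisfies \eqref{SG}. Until the proof of Theorem \ref{thm.main} at the end of this section, we assume only the energy bound.

On $M_2$, the tangent spaces of the orbits form a smooth subbundle of rank $n-1$. So each point of $M_2$ has a neighborhood $U\subset M_2$ with an orthonormal frame $e_1,\dots,e_{n+1}$ in which $e_3,\dots,e_{n+1}$ are tangent to the orbits. We call vectors in the span of $e_1,e_2$ \emph{horizontal}. Set
\[
Z=e_1-ie_2
\]
and extend the metric complex bilinearly. Then $v\mapsto\langle v,Z\rangle$ is a real linear isometry from each horizontal plane onto $\mathbb C$.

Since $\nabla u_k$ is horizontal, $V_k$ is supported on the closed set of hyperplanes with horizontal unit normal $\nu$. The same is therefore true of $V$. Each such hyperplane contains a horizontal unit vector $\tau$, which is unique up to sign.

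\begin{theorem}[Balancing estimate]\label{thm.balance}
For each odd $j\ge1$ and each compact $K\subset U$, there is a constant $C$ such that
\begin{equation}\label{balance}
\Big|\int\langle\tau,Z\rangle^j\,\langle\tau,\nabla\zeta\rangle\,dV\Big|\le C\int|\zeta|\,d\|V\|
\end{equation}
for all smooth functions $\zeta$ supported in $K$.
\end{theorem}

The integrand does not depend on the sign of $\tau$. We prove this estimate in \S\ref{sec.appendix}. To apply it, we describe $V$ near an orbit by the Hsiang--Lawson reduction \cite{HL}.

\begin{lemma}\label{lem.book}
Let $x\in M_2\cap\spt\|V\|$ and $\cO=G\cdot x$. Near $x$ we have a finite sum $V=\sum_a\theta_a|\Sigma_a|$, where the $\theta_a$ are positive integers and the $\Sigma_a$ are smooth minimal hypersurfaces with common boundary $\cO$. Their inward unit conormals $\tau_a$ are horizontal and distinct. If $\tau_a=-\tau_b$ at $x$, then $\Sigma_a\cup\Sigma_b$ is a smooth embedded minimal hypersurface near $x$.
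\end{lemma}

\begin{proof}
Let $H$ be the stabilizer of $x$, let $H^0$ be its identity component, and let $D$ be a small disc in the normal plane of $\cO$ at $x$. By the slice theorem, a tube around $\cO$ is equivariantly diffeomorphic to $G\times_HD$. No orbit has larger dimension than $\cO$, so the stabilizer of each point of $D$ contains $H^0$. Hence $T=G/H^0\times D$ is a finite equivariant cover of the tube. The lemma is local, so we may pull $g$ and $V$ back to $T$ and work there.

The fibers of the projection $\pr\colon T\to D$ are the orbits. Thus $\pr$ is a Riemannian submersion for a smooth metric $g_D$ on $D$, and the volume $\mathcal V$ of the fibers is smooth and positive. The support and density of $V$ are invariant, so they have the form $\pr^{-1}(\gamma)$ and $\theta\circ\pr$. Almost every slice of the rectifiable set $G/H^0\times\gamma$ by the projection to $G/H^0$ is countably $1$-rectifiable. Hence so is $\gamma$.

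By the coarea formula, $(\gamma,\theta)$ is an integral $1$-varifold, and its mass in the metric $\mathcal V^2g_D$ equals the mass of $V$. This equality persists when we deform $(\gamma,\theta)$ by a compactly supported isotopy $\phi_t$ of $D$ and deform $V$ by $\mathrm{id}\times\phi_t$. So $(\gamma,\theta)$ is stationary for $\mathcal V^2g_D$.

By Theorem \ref{thm.AA}, near $0$ it is a sum $\sum\theta_a|\gamma_a|$ of geodesic segments leaving $0$ in distinct directions. Put $\Sigma_a=\pr^{-1}(\gamma_a)$. These hypersurfaces are minimal because $V$ is stationary, and $\tau_a$ is the horizontal lift of the direction of $\gamma_a$. Two segments with opposite directions form a single smooth geodesic, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.two}]
Let $x\in M_2\cap\spt\|V\|$, and shrink $U$ so that Lemma \ref{lem.book} holds in it. On each $\Sigma_a$ choose the sign of $\tau$ so that $\tau=\tau_a$ along $\cO$. Then $\tau$ is a tangent field on $\Sigma_a$, smooth up to the boundary. For odd $j$, the divergence theorem gives
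\[
\int_{\Sigma_a}\langle\tau,Z\rangle^j\langle\tau,\nabla\zeta\rangle
=-\int_{\cO}\zeta\,\langle\tau_a,Z\rangle^j-\int_{\Sigma_a}\zeta\,\dv_{\Sigma_a}\big(\langle\tau,Z\rangle^j\tau\big).
\]
Multiply by $\theta_a$, sum over $a$, and use \eqref{balance}. For $\zeta$ supported in a fixed compact neighborhood of $x$, we obtain
\[
\Big|\int_{\cO}\zeta\sum_a\theta_a\langle\tau_a,Z\rangle^j\Big|\le C\int|\zeta|\,d\|V\| .
\]
Now multiply $\zeta$ by cutoffs with values in $[0,1]$ which equal $1$ on $\cO$ and whose supports shrink to $\cO$. The left side is unchanged. The right side tends to $0$, since $\|V\|(\cO)=0$. As $\zeta$ is arbitrary, the distinct unit complex numbers $z_a=\langle\tau_a,Z\rangle(x)$ satisfy
\[
\sum_a\theta_az_a^j=0\qquad\text{for all odd }j\ge1 .
\]

Therefore $\sum_a\theta_az_af(z_a^2)=0$ for every polynomial $f$. Fix $a$, and choose $f$ equal to $1$ at $z_a^2$ and to $0$ at every $z_b^2\ne z_a^2$. Only $z_a$ and $-z_a$ can then contribute to the sum. It follows that $z_b=-z_a$ and $\theta_b=\theta_a$ for some $b$.

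By Lemma \ref{lem.book}, the $\Sigma_a$ thus join in pairs to form smooth embedded minimal hypersurfaces, each with constant multiplicity. Different pairs have different tangent planes at $x$, so they are transverse near $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\cohom(G)\ge2$ be arbitrary. Take $V$ from Theorem \ref{thm.HT}(a) and set
\[
\Lambda=M_{\ge3}\cap\sing V .
\]
This set is compact and invariant, and Proposition \ref{prop.three} gives (ii). An orbit contained in $\Lambda$ therefore has dimension at most $n-7$, which is (iii).

Near a point of $\spt\|V\|$ in $M_{\ge3}\setminus\Lambda$, the support is a smooth embedded hypersurface. It is minimal with constant integer multiplicity, by stationarity and the constancy theorem. This proves (i) when $\cohom(G)\ge3$.

When $\cohom(G)=2$, Theorem \ref{thm.two} covers the remaining points. The local sheets are pairwise transverse, so their tangent planes form a smooth submanifold of the Grassmann bundle over $M\setminus\Lambda$, namely the support of $V$ in that bundle. The bundle projection restricts to a proper equivariant minimal immersion of this submanifold. With its locally constant multiplicities, this immersion induces $V$ in $M\setminus\Lambda$.
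\end{proof}

\section{Appendix: Proof of the balancing estimate}\label{sec.appendix}

We may assume that $V\ne0$. After discarding finitely many terms, we then have $|u_k|<1$. We drop the index $k$ and set
\[
w=\frac\pi2(1+u)\in(0,\pi),\qquad s=\sin w>0,\qquad c=\cos w,\qquad d\mu=\frac{s^2}{2\eps}\,d\vol .
\]
Then $W(u)=2s^2/\pi^2$ and $\sigma=4/\pi^2$, and \eqref{AC} becomes
\begin{equation}\label{weq}
\eps^2\Delta w=sc .
\end{equation}
On $U$ define
\[
\p=\eps Z,\qquad\pb=\eps\bar Z,\qquad p=\p w,\qquad q=p/s .
\]
Thus $\p s=cp$ and $\p c=-sp$. Since $\nabla w$ is horizontal, $|p|=\eps|\nabla w|$, and so
\begin{equation}\label{energy}
\frac1{2\sigma}\Big(\frac{\eps|\nabla u|^2}2\pm\frac{W(u)}\eps\Big)\,d\vol=\frac{|q|^2\pm1}2\,d\mu .
\end{equation}
In particular, the measures $\mu$ have bounded mass on $U$.

\subsection{Bounded and negligible terms}

Let $\cB$ be the set of sequences $f=(f_k)$ of smooth complex functions on $U$ with the following property. For all $j\ge0$ and all smooth vector fields $X_1,\dots,X_j$, the functions $(\eps X_1)\cdots(\eps X_j)f$ are locally bounded, uniformly in $k$. This is an algebra, and it is preserved by conjugation and by each operator $\eps X$. It contains $\eps$ and every fixed smooth function.

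\begin{lemma}\label{lem.B}
We have $s,c\in\cB$, and $\eps Xw\in s\cB$ for every smooth vector field $X$. In particular $q\in\cB$, and $\eps X$ preserves each of $s\cB$, $s^2\cB$ and $\eps s\cB$.
\end{lemma}

\begin{proof}
Work in the metric $\eps^{-2}g$, whose geometry is uniformly bounded. Both $v=w$ and $v=\pi-w$ are positive bounded solutions of $\Delta v=b(v)v$, where $b(t)=\sin(2t)/(2t)$ is smooth. Interior estimates bound all derivatives of $v$, and hence those of $s$, $c$ and $b(v)$. The Schauder estimates and Harnack's inequality for the linear operator $\Delta-b(v)$ then give
\[
|\nabla^jv|(y)\le C_j\sup_{B_1(y)}v\le C_j'\,v(y).
\]
Since $\min(w,\pi-w)\le\frac\pi2s$, the functions $s^{-1}(\eps X_1)\cdots(\eps X_j)w$ with $j\ge1$ are locally uniformly bounded. Applying $\eps X$ to one of them gives a polynomial in $c$ and functions of the same form. So they all lie in $\cB$. The last assertion follows from $\eps Xs=c\,\eps Xw\in s\cB$.
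\end{proof}

Because $e_aw=0$ for $a\ge3$, we have $\bar ZZw=\Delta w+Yw$, where $Y=\sum_{a=1}^{n+1}\nabla_{e_a}e_a-i[e_1,e_2]$. Also $[\pb,\p]=\eps\cdot\eps[\bar Z,Z]$. So \eqref{weq} and Lemma \ref{lem.B} give
\begin{equation}\label{errors}
\mathcal E:=\pb p-sc\in\eps s\cB,\qquad[\pb,\p](s\cB)\subset\eps s\cB .
\end{equation}
These two terms account for all the geometry of $M$ and of the orbits.

Next let $\cN$ be the set of $f\in\cB$ such that $\int_K|f|\,d\mu\to0$ for every compact $K\subset U$. This is an ideal of $\cB$, closed under conjugation, and it contains $\eps\cB$.

\begin{lemma}\label{lem.N}
The ideal $\cN$ is preserved by $\p$ and $\pb$, and it contains $|q|^2-1$, $\p q$ and $\pb q$.
\end{lemma}

\begin{proof}
Let $f\in\cN$ and $X$ be real, and let $0\le\chi\in C_c^\infty(U)$. Integrating by parts,
\[
\int\chi\,(\eps Xf)^2\,d\mu=-\int f\,s^{-2}\,\eps\dv\big(\chi s^2(\eps Xf)X\big)\,d\mu\le C\int_{\spt\chi}|f|\,d\mu\longrightarrow0,
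\]
because $\eps\dv(\chi s^2(\eps Xf)X)\in s^2\cB$. By Cauchy--Schwarz, $\eps Xf\in\cN$. This proves the first claim.

By \eqref{equipartition} and \eqref{energy}, $|q|^2-1\in\cN$. Since $\pb p=s\,\pb q+sc|q|^2$, we get
\[
\pb q=c(1-|q|^2)+\mathcal E/s\in\cN .
\]
Conjugating gives $\p\bar q\in\cN$. Hence $\bar q\,\p q=\p(|q|^2-1)-q\,\p\bar q\in\cN$. Multiplying by $q$ gives $\p q\in\cN$.
\end{proof}

Modulo $\cN$, we may therefore treat $q$ as a constant of modulus one.

\subsection{The conservation laws}

Let $\lambda$ be a formal variable. Define $\Gamma=\sum_{m\ge0}\Gamma_m\lambda^m$ by the Riccati equation
\begin{equation}\label{riccati}
\Gamma=p+\lambda\,\p\Gamma+\lambda^2p\,\Gamma^2 .
\end{equation}
In other words,
\[
\Gamma_0=p,\qquad\Gamma_m=\p\Gamma_{m-1}+p\sum_{a+b=m-2}\Gamma_a\Gamma_b\quad(m\ge1).
\]
By induction, $\Gamma_m\in s\cB$. All identities between series are meant coefficient by coefficient, so convergence is not an issue. Put
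\[
P_m=p\,\Gamma_m\quad(m\ge0),\qquad Q_0=s^2,\qquad Q_m=sc\,\Gamma_{m-1}\quad(m\ge1).
\]
These all belong to $s^2\cB$.

\begin{proposition}\label{prop.laws}
For every $m\ge0$:
\begin{enumerate}
\item[(a)] $\pb P_m-\p Q_m\in\eps s^2\cB$;
\item[(b)] $P_m\equiv s^2q^{m+2}c^m$ and $Q_m\equiv s^2q^mc^m$ modulo $s^2\cN$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\alpha=s+\lambda c\Gamma$ and $\beta=c-\lambda s\Gamma$, so that $\sum P_m\lambda^m=p\Gamma$ and $\sum Q_m\lambda^m=s\alpha$. Substituting $\lambda\p\Gamma=\Gamma-p-\lambda^2p\Gamma^2$, we find
\begin{equation}\label{alphabeta}
\p\alpha=c\Gamma-\lambda p\Gamma\alpha,\qquad\p\beta=-s\Gamma-\lambda p\Gamma\beta .
\end{equation}
Consider the operator $L=1-\lambda\p-2\lambda^2p\Gamma$. By \eqref{alphabeta},
\[
L(\alpha\beta)=\alpha\beta-\lambda\Gamma(c\beta-s\alpha)=sc\,(1+\lambda^2\Gamma^2).
\]
On the other hand, applying $\pb$ to \eqref{riccati} gives
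\[
L(\pb\Gamma)=(\pb p)(1+\lambda^2\Gamma^2)+\lambda[\pb,\p]\Gamma .
\]
So the difference $R=\pb\Gamma-\alpha\beta$ satisfies
\[
R=\mathcal E\,(1+\lambda^2\Gamma^2)+\lambda[\pb,\p]\Gamma+\lambda\,\p R+2\lambda^2p\Gamma R .
\]
By \eqref{errors} and induction on the power of $\lambda$, every coefficient of $R$ lies in $\eps s\cB$. Finally,
\[
\pb(p\Gamma)=(sc+\mathcal E)\Gamma+p(\alpha\beta+R),
\qquad
\p(s\alpha)=cp\alpha+s(c\Gamma-\lambda p\Gamma\alpha)=sc\,\Gamma+p\alpha\beta .
\]
Hence $\pb(p\Gamma)-\p(s\alpha)=\mathcal E\Gamma+pR$, whose coefficients lie in $\eps s^2\cB$.

(b) It suffices to show that $\Gamma_m\equiv sq^{m+1}c^m$ modulo $s\cN$. This holds for $m=0$. The ideal $s\cN$ is preserved by $\p$, and $\p q\in\cN$. So for $m\ge1$ the inductive hypothesis gives
\begin{align*}
\p\Gamma_{m-1}&\equiv sq^{m+1}c^m-(m-1)s^3q^{m+1}c^{m-2},\\
p\sum_{a+b=m-2}\Gamma_a\Gamma_b&\equiv(m-1)s^3q^{m+1}c^{m-2},
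\end{align*}
where the terms with factor $m-1$ are absent if $m=1$. Adding the two lines completes the induction.
\end{proof}

\subsection{Passing to the limit}

For $F\in s^2\cB$ and $\zeta\in C_c^\infty(U)$, integration by parts gives
\begin{equation}\label{parts}
\int\zeta\,\frac{\pb F}{s^2}\,d\mu=-\eps\int\big(\bar Z\zeta+\zeta\dv\bar Z\big)\frac F{s^2}\,d\mu .
\end{equation}
The same holds with $\p,Z$ in place of $\pb,\bar Z$. For a hyperplane with unit normal $\nu$, write $\omega=\langle\nu,Z\rangle$. Even powers of $\omega$ are continuous functions on the Grassmann bundle.

\begin{lemma}\label{lem.limit}
If $l,m\ge0$ are even and $\eta\in C_c^\infty(U)$, then
\[
\int\eta\,q^lc^m\,d\mu\longrightarrow\frac1{m+1}\int\eta\,\omega^l\,dV .
\]
In particular, $\mu\rightharpoonup\|V\|$ on $U$.
\end{lemma}

\begin{proof}
First let $m=0$. Where $\nabla u\ne0$, we have $q=|q|\,\omega$ and $|\omega|=1$ for $\nu=\nabla u/|\nabla u|$. Where $\nabla u=0$, we have $\big||q|^2-1\big|=1$. Since $q$ is locally bounded, \eqref{energy} gives
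\[
\Big|\int\eta\,q^l\,d\mu-\int\eta\,\omega^l\,dV_k\Big|\le C\int_{\spt\eta}\big||q|^2-1\big|\,d\mu\longrightarrow0 .
\]
The claim follows from $V_k\to V$.

For $m\ge2$, take $F=s^2q^{l+1}c^{m-1}$. Using $\pb s=sc\bar q$, $\pb c=-s^2\bar q$, $s^2=1-c^2$ and Lemma \ref{lem.N}, we find
\[
\frac{\pb F}{s^2}\equiv q^l\big((m+1)c^m-(m-1)c^{m-2}\big)\quad\text{modulo }\cN .
\]
By \eqref{parts}, the integral of the left side against $\eta\,d\mu$ is $O(\eps)$. Therefore
\[
(m+1)\int\eta\,q^lc^m\,d\mu=(m-1)\int\eta\,q^lc^{m-2}\,d\mu+o(1),
\]
and the lemma follows by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.balance}]
Let $m=j-1$, which is even. Integrate Proposition \ref{prop.laws}(a) against $\eps^{-1}s^{-2}\zeta\,d\mu$ and use \eqref{parts}. This gives
\[
\Big|\int\Big(\frac{P_m}{s^2}\,\bar Z\zeta-\frac{Q_m}{s^2}\,Z\zeta\Big)\,d\mu\Big|\le C\int|\zeta|\,d\mu ,
\]
where $C$ depends on $m$ and $K$, but not on $k$ or $\zeta$. Let $k\to\infty$ with $\zeta$ fixed. By Proposition \ref{prop.laws}(b) and Lemma \ref{lem.limit},
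\[
\Big|\int\big(\omega^{m+2}\,\bar Z\zeta-\omega^m\,Z\zeta\big)\,dV\Big|\le(m+1)\,C\int|\zeta|\,d\|V\| .
\]
On the support of $V$, write $\nu=\cos\varphi\,e_1+\sin\varphi\,e_2$ and $\tau=-\sin\varphi\,e_1+\cos\varphi\,e_2$. Then $\omega=e^{-i\varphi}$, $\langle\tau,Z\rangle=-i\omega$ and $Z=\omega(\nu-i\tau)$. Hence
\[
\omega^{m+2}\bar Z-\omega^mZ=2i\,\omega^{m+1}\tau=2\,i^{\,j+1}\langle\tau,Z\rangle^j\,\tau .
\]
Substituting this in the last inequality proves \eqref{balance}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} N. S. Aiex, S. McCurdy, P. Minter, \emph{Quantitative estimates on the singular set of minimal hypersurfaces with bounded index}, arXiv:2209.11992.

\bibitem{AA} W. K. Allard, F. J. Almgren, \emph{The structure of stationary one dimensional varifolds with positive density}, Invent. Math. 34 (1976), 83--97.

\bibitem{BGH} M. Badran, M. A. M. Guaraco, A. Halavati, \emph{Integral curvature estimates and geodesic limits for stable abelian Higgs fields}, arXiv:2609.21893.

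\bibitem{CGM} R. Caju, P. Gaspar, J. Marx-Kuo, \emph{Equivariant Allen--Cahn solutions and the existence of cohomogeneity $2$ minimal surfaces}, arXiv:2607.21789.

\bibitem{CM} O. Chodosh, C. Mantoulidis, \emph{The $p$-widths of a surface}, Publ. Math. IH\'ES 137 (2023), 245--342.

\bibitem{Gua} M. A. M. Guaraco, \emph{Min-max for phase transitions and the existence of embedded minimal hypersurfaces}, J. Differential Geom. 108 (2018), 91--133.

\bibitem{HL} W.-Y. Hsiang, H. B. Lawson, \emph{Minimal submanifolds of low cohomogeneity}, J. Differential Geom. 5 (1971), 1--38.

\bibitem{HT} J. E. Hutchinson, Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. Partial Differential Equations 10 (2000), 49--84.

\bibitem{LW} Y. Liu, J. Wei, \emph{A complete classification of finite Morse index solutions to elliptic sine-Gordon equation in the plane}, arXiv:1806.06921.

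\bibitem{Liu} Z. Liu, \emph{The existence of embedded $G$-invariant minimal hypersurface}, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{Man} C. Mantoulidis, \emph{Allen--Cahn min-max on surfaces}, J. Differential Geom. 117 (2021), 93--135.

\bibitem{MSS} J. Marx-Kuo, L. Sarnataro, D. Stryker, \emph{Improved index and intersection bounds for min-max geodesics}, arXiv:2611.08450.

\bibitem{NV} A. Naber, D. Valtorta, \emph{The singular structure and regularity of stationary varifolds}, J. Eur. Math. Soc. 22 (2020), 3305--3382.

\bibitem{Pitts} J. T. Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Princeton University Press, 1981.

\bibitem{SK} H. Sanuki, K. Konno, \emph{Conservation laws of sine-Gordon equation}, Phys. Lett. A 48 (1974), 221--222.

\bibitem{Song} A. Song, \emph{Morse index, Betti numbers, and singular set of bounded area minimal hypersurfaces}, Duke Math. J. 172 (2023).

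\bibitem{TW} Y. Tonegawa, N. Wickramasekera, \emph{Stable phase interfaces in the van der Waals--Cahn--Hilliard theory}, J. Reine Angew. Math. 668 (2012), 191--210.

\bibitem{WSK} M. Wadati, H. Sanuki, K. Konno, \emph{Relationships among inverse method, B\"acklund transformation and an infinite number of conservation laws}, Progr. Theoret. Phys. 53 (1975), 419--436.

\bibitem{WW} K. Wang, J. Wei, \emph{Finite Morse index implies finite ends}, Comm. Pure Appl. Math. 72 (2019), 1044--1119.

\bibitem{Wang} T. Wang, \emph{Min-max theory for $G$-invariant minimal hypersurfaces}, J. Geom. Anal. 32 (2022).

\bibitem{Wic} N. Wickramasekera, \emph{A general regularity theory for stable codimension $1$ integral varifolds}, Ann. of Math. 179 (2014), 843--1007.

\bibitem{ZZ} A. B. Zamolodchikov, Al. B. Zamolodchikov, \emph{Factorized $S$-matrices in two dimensions as the exact solutions of certain relativistic quantum field theory models}, Ann. Physics 120 (1979), 253--291.

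\end{thebibliography}

\end{document}
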